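\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{A Lindeberg criterion for integrals of random waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the integral of the square of a random wave against a positive measure obeys the central limit theorem if and only if no ball of one wavelength carries a fixed share of the variance. This holds on every compact manifold of dimension at least two, for arbitrary measures varying with the frequency, and for all spectral windows longer than a constant. For geodesic balls of any radius above the wave scale, we also find the exact order of the distance to the Gaussian. The main step is a cancellation estimate for measures of bounded energy, obtained by discarding heavy geodesic tubes and applying the large sieve at a well-chosen pair of scales.
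\end{abstract}

\maketitle

\section{Introduction}

Our aim is to decide for which measures $\mu$ the integral $\int\phi^2\,d\mu$ of a random wave is asymptotically Gaussian. Let $M$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $n\ge2$. Fix a real orthonormal basis of eigenfunctions, $(\Delta+t_j^2)\phi_j=0$. The random wave and its two-point function are
\[
\phi(x)=\sum_{T-\eta\le t_j\le T}c_j\phi_j(x),\qquad
K(x,y)=\sum_{T-\eta\le t_j\le T}\phi_j(x)\phi_j(y),
\]
where the $c_j$ are independent standard Gaussians. For a finite, nonzero, positive Borel measure $\mu$ on $M$, put
\[
Z_\mu=\frac{\int\phi^2d\mu-\E[\int\phi^2d\mu]}{\sqrt{\var[\int\phi^2d\mu]}},
\qquad
I(\mu)=\iint_{d(x,y)\le1/\eta}\frac{d\mu(x)\,d\mu(y)}{(1+Td(x,y))^{n-1}}.
\]
We write $Z_E$ when $\mu$ is the volume restricted to a set $E$, and $B_r(x)$ for a closed ball.

De Courcy-Ireland and Lemm \cite{dCIL} proved that
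$\E[e^{itZ_B}]=e^{-t^2/2}(1+O((rT)^{-1/2}))$
for a ball $B$ of radius $r$, assuming
\begin{equation}\label{eqn:old}
rT\to\infty,\qquad (rT)^{n-1}/\eta\to0,\qquad \eta=O\big(\min(T^{1/2},r^{-2}T^{-1})\big).
\end{equation}
These conditions require a growing window and a radius $r=o(T^{-n/(n+1)})$. Our main result replaces the ball by an arbitrary measure, and \eqref{eqn:old} by a condition that is both necessary and sufficient.

\begin{theorem}\label{thm:main}
There is a constant $\eta_0=\eta_0(M)$ such that, along any sequence of triples $(T,\eta,\mu)$ with $\eta_0\le\eta\le T$, the following are equivalent.
\begin{enumerate}
\item[(a)] $Z_\mu\to N(0,1)$ in distribution.
\item[(b)] $Z_\mu\to N(0,1)$ in total variation, and $\E[e^{itZ_\mu}]\to e^{-t^2/2}$ for all $t\in\C$.
\item[(c)] $\sup_x\var\big[\int_{B_{1/T}(x)}\phi^2d\mu\big]\big/\var\big[\int_M\phi^2d\mu\big]\to0$.
\item[(d)] $\sup_x\mu(B_{1/T}(x))^2/I(\mu)\to0$.
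\end{enumerate}
\end{theorem}

Some lower bound on $\eta$ is needed, since short windows can be empty. No regularity is asked of $\mu$, which may live on a curve, a fractal, or a finite set.

\begin{corollary}\label{cor:sets}
Let $\eta_0\le\eta\le T$. If $E$ is a nonempty union of open balls of radius at least $1/T$, then $Z_E\to N(0,1)$ if and only if $T^n\vol(E)\to\infty$. If $P$ is a nonempty $1/T$-separated set, then $\sum_{x\in P}\phi(x)^2$ obeys the central limit theorem if and only if $\#P\to\infty$.
\end{corollary}

The next corollary addresses the problem, posed in \cite{dCIL}, of allowing other distributions for the coefficients.

\begin{corollary}\label{cor:iid}
Condition {\rm(d)} still implies {\rm(a)} if the $c_j$ are independent copies of a fixed random variable with mean $0$, variance $1$, and fourth moment in $(1,\infty)$.
\end{corollary}

Random signs have to be excluded here, because they make $\int_M\phi^2$ constant. For balls we obtain the optimal rate, and we can also treat shorter windows.

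\begin{theorem}\label{thm:ball}
Let $T\ge\eta_0$, $0\le\eta\le T$, and $B=B_r(z)$ with $1/T\le r\le\operatorname{diam}M$. If $\eta<\eta_0$, assume that $K(x,x)\ge c_0T^{n-1}$ on $B$ for a fixed $c_0>0$. Put
\[
D=(rT)^{n-1}(1+r\eta).
\]
Then $\dtv(Z_B,N(0,1))\asymp\E[Z_B^3]\asymp D^{-1/2}$, and for complex $t$ with $|t|\le cD^{1/6}$,
\[
\E[e^{itZ_B}]=e^{-t^2/2}\big(1+O(|t|^3D^{-1/2})\big).
\]
The constants depend only on $M$ and $c_0$.
\end{theorem}

In the range \eqref{eqn:old}, this replaces the error $(rT)^{-1/2}$ by the sharp error $(rT)^{-(n-1)/2}$. The hypothesis on $K(x,x)$ holds for spherical harmonics of a single degree. By the pointwise Weyl law of \cite{CH}, it also holds for any fixed $\eta>0$ and large $T$ if the geodesic loops at each point have measure zero.

We now describe the proof. Throughout,
\[
m=n-1,\qquad N=\eta T^m,\qquad w(\rho)=(1+T\rho)^{-m/2},
\]
and $d$ abbreviates $d(x,y)$. The constants $c,C>0$, and those implied by $O$, $\lesssim$ and $\asymp$, are independent of $T$, $\eta$ and $\mu$. As we recall in Section~\ref{sec:quad}, the central limit theorem holds exactly when the operator norm of $K$ on $L^2(\mu)$ is negligible compared to its Hilbert--Schmidt norm. The latter is given by the following estimate.

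\begin{theorem}\label{thm:var}
For $\eta_0\le\eta\le T$ and every $\mu$,
\[
\var\Big[\int\phi^2d\mu\Big]=2\iint K^2\,d\mu\,d\mu\asymp N^2I(\mu).
\]
\end{theorem}

To bound the operator norm, we majorize $K$ by a smoother kernel and split that kernel according to the size of $d$. After rescaling, each piece is controlled by our main analytic estimate.

\begin{theorem}\label{thm:osc}
Let $d$ be the distance function of a smooth metric on $\{|x|\le20\}\subset\R^n$ that is within a small dimensional constant of the Euclidean metric in $C^5$. Let $R\ge2$, and let $\mu$ be a positive measure on $\Omega=\{|x|\le3\}$ with
\begin{equation}\label{eqn:energy}
\iint\frac{d\mu(x)\,d\mu(y)}{(R^{-1}+|x-y|)^{m}}\le1.
\end{equation}
Let $b$ be a $1$-Lipschitz function on $\Omega\times\Omega$ that is bounded by $1$ and vanishes for $|x-y|\le1/4$. Then, for all Borel functions with $|F_1|,|F_2|\le1$,
\[
\Big|\iint e^{iRd(x,y)}b(x,y)F_1(x)F_2(y)\,d\mu(x)\,d\mu(y)\Big|\le\kappa(R),
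\]
where the function $\kappa$ depends only on $n$ and tends to $0$ as $R\to\infty$.
\end{theorem}

When $n=2$, no power of $R$ can be saved. Indeed, arc length on a segment, divided by $C\sqrt{\log R}$, satisfies \eqref{eqn:energy}. On two separated pieces of the segment, $F_1$ and $F_2$ can cancel the phase, leaving an integral of order $1/\log R$.

Section~\ref{sec:hadamard} approximates smoothed two-point functions, and Section~\ref{sec:var} proves Theorem~\ref{thm:var}. Theorem~\ref{thm:osc} occupies Sections~\ref{sec:tubes}--\ref{sec:sieve}. We deduce Theorem~\ref{thm:main} and its corollaries in Section~\ref{sec:complete}. Section~\ref{sec:ball} treats balls by a direct argument.

The background to these questions is Berry's proposal \cite{B} that random waves model the eigenfunctions of chaotic systems. Equidistribution of $\phi^2$ on shrinking balls was studied by Han and Tacy \cite{HT} and de Courcy-Ireland \cite{dCI}. For Berry's field on $\R^n$, Maini and Nourdin \cite{MN} proved central limit theorems over dilates of a fixed set; see also Grotto \cite{G}. Gass, Peccati and Stecconi \cite{GPS} identified the scaling limit of the square of that field as a Gaussian distribution with covariance kernel $|x-y|^{1-n}$, and related it to the X-ray transform. This is the Euclidean form of the energy $I(\mu)$. Using the coupling of \cite{DNPR}, they transferred the limit to small balls in manifolds without conjugate points. Stecconi and Todino \cite{ST} estimated the variance of nodal volumes for general windows. These works cover many functionals besides the square, but concern a fixed domain or the rescalings of a fixed domain or test function. We know of no earlier criterion for arbitrary measures, even in $\R^n$.

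Theorem~\ref{thm:osc} is related to the weighted restriction estimates of Wolff \cite{W} and Du and Zhang \cite{DZ}. Those estimates allow a loss of $R^\eps$, which the example above shows we cannot afford on surfaces. Our proof borrows several ideas from the study of distance sets. We use radial projections as in Orponen \cite{O}, remove heavy tubes as in Guth, Iosevich, Ou and Wang \cite{GIOW}, and count close pairs under projection as in Kaufman \cite{K}. We encode measures by Lipschitz functions as in Keleti and Shmerkin \cite{KS}; see \cite{CFLQX} for recent work with such profiles. The pairing of dual scales appears in the fractal uncertainty principle of Dyatlov and Jin \cite{DJ}.

Finally, our estimates for balls give tail bounds in both directions. In \cite{dCIL}, an upper bound is proved for $y\le c(rT)^{1/6}$ and a lower bound is left as a problem.

\begin{theorem}\label{thm:tail}
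In the setting of Theorem~\ref{thm:ball}, for $1\le y\le cD^{1/2}$,
\[
\tfrac14e^{-48y^2}\le\prob(Z_B\ge y)\le e^{-y^2/4}.
\]
\end{theorem}

\section{Quadratic forms and the two-point function}\label{sec:quad}

The integral $\int\phi^2d\mu$ is the quadratic form in the $c_j$ with matrix $A_{jk}=\int\phi_j\phi_k\,d\mu$. Let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be the eigenvalues of $A$. The nonzero ones are also those of the integral operator with kernel $K$ on $L^2(\mu)$. In particular,
\[
\tr A=\int K(x,x)\,d\mu,\qquad \tr A^2=\iint K^2\,d\mu\,d\mu .
\]
Diagonalizing $A$ shows that the variance is $2\tr A^2$ and that
\[
Z=Z_\mu=\sum_ja_j(y_j^2-1),\qquad a_j=\frac{\lambda_j}{\sqrt{2\tr A^2}},\qquad \sum_ja_j^2=\frac12,
\]
with independent standard Gaussians $y_j$. The following estimates are standard.

\begin{proposition}\label{prop:quad}
We have
\[
a_1^3\le\sum_ja_j^3=\tfrac18\E[Z^3]\lesssim|\E[\sin Z]|\le2\dtv(Z,N(0,1))\le8a_1.
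\]
If $t\in\C$ and $|t|a_1\le1/4$, then $\E[e^{itZ}]=\exp(-t^2/2+O(|t|^3a_1))$.
\end{proposition}

\begin{proof}
For $\operatorname{Re}s<1/(2a_1)$, we have $\E[e^{sZ}]=\prod_je^{-sa_j}(1-2sa_j)^{-1/2}$. Hence
\begin{equation}\label{eqn:mgf}
\log\E[e^{sZ}]=\frac{s^2}2+\sum_{p\ge3}\frac{(2s)^p}{2p}\sum_ja_j^p\qquad(|s|a_1\le1/4).
\end{equation}
This gives the last assertion and the value of $\E[Z^3]$. At $s=i$, the product has modulus $\prod(1+4a_j^2)^{-1/4}\ge e^{-1/2}$ and argument $-\Theta$, where
\[
\Theta=\sum_j\big(a_j-\tfrac12\arctan2a_j\big)\asymp\sum_ja_j^3,\qquad 0<\Theta\le\tfrac43\sum_ja_j^3<1.
\]
This proves the lower bound for $|\E[\sin Z]|$.

Stein's inequality \cite[Chapter 3]{NP} bounds the total variation distance by the supremum of $|\E[f'(Z)-Zf(Z)]|$ over functions with $|f'|\le2$. Gaussian integration by parts gives $\E[Zf(Z)]=\E[f'(Z)\sum2a_j^2y_j^2]$. The distance is therefore at most
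$2\E|1-\sum2a_j^2y_j^2|\le2(8\sum a_j^4)^{1/2}\le4a_1$.
\end{proof}

For a bounded, rapidly decreasing function $F$, write $K_F(x,y)=\sum F(t_j)\phi_j(x)\phi_j(y)$, summed over the whole spectrum. If $F\ge0$ on $[0,\infty)$, then $K_F$ defines a positive operator on $L^2(\mu)$. If also $\widetilde F\ge0$ there, then
\begin{equation}\label{eqn:schur}
\iint K_FK_{\widetilde F}\,d\mu\,d\mu=\sum_{j,k}F(t_j)\widetilde F(t_k)\Big(\int\phi_j\phi_k\,d\mu\Big)^2\ge0.
\end{equation}
These two observations let us compare $K$ with smoothed kernels, without any pointwise approximation to $K$ itself.

\section{Hadamard's parametrix}\label{sec:hadamard}

\begin{fact}[{\cite[Section 17.4]{H}, \cite[Chapters 2--3]{S1}}]\label{fact:hadamard}
There are $\delta_0\in(0,1]$ and finitely many smooth functions $u_0,u_1,\dots$, defined near the diagonal of $M\times M$ and with $u_0(x,x)=1$, such that the following holds. For $|t|\le2\delta_0$, the kernel of $\cos(t\sqrt{-\Delta})$ is supported in $d\le|t|$ and differs from
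$\sum_\nu u_\nu(x,y)W_\nu(t,d)$
by a $C^2$ function of $(t,x,y)$. Here $W_\nu(t,|x|)$ is a distribution on $\R\times\R^n$, homogeneous of degree $2\nu-n$, supported in $|x|\le|t|$, and smooth in $|x|<|t|$. Moreover, $W_0$ is the Euclidean kernel of $\cos(t\sqrt{-\Delta})$, and $-2\partial_\rho W_{\nu}(t,\rho)=\rho W_{\nu-1}(t,\rho)$.
\end{fact}

Let $F$ be an even Schwartz function on $\R$ whose Fourier transform $\widehat F$ is supported in $[-\delta,\delta]$, where $\delta\le\delta_0$. Its Euclidean kernel
\[
k(|x|)=(2\pi)^{-n}\int_{\R^n}F(|\xi|)e^{ix\cdot\xi}\,d\xi
\]
is supported in $|x|\le\delta$. Conversely, every smooth radial function supported in this ball arises from such an $F$, since $\widehat F$ is a multiple of its integral over parallel hyperplanes.

\begin{proposition}\label{prop:transfer}
The kernel $K_F$ vanishes for $d>\delta$. For $d\le\delta$,
\begin{equation}\label{eqn:transfer}
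K_F(x,y)=u_0(x,y)k(d)+O\Big(\sup_{\rho\ge d}\Big|\int_\rho^\infty k(s)s\,ds\Big|+\|F\|_\infty\Big).
\end{equation}
In particular, if $|k|\le w^a$ with $a=1$ or $2$, then $K_F=k(d)+O(\delta w(d)^a)$.
\end{proposition}

\begin{proof}
Insert Fact~\ref{fact:hadamard} into
\begin{equation}\label{eqn:wave}
F(\sqrt{-\Delta})=\frac1{2\pi}\int\widehat F(t)\cos(t\sqrt{-\Delta})\,dt.
\end{equation}
The term of index $\nu$ contributes $u_\nu k_\nu(d)$, where $k_0=k$ and $k_\nu(\rho)=\frac12\int_\rho^\delta k_{\nu-1}(s)s\,ds$. The terms with $\nu\ge1$ are thus bounded by the supremum in \eqref{eqn:transfer}. Multiply the $C^2$ remainder by a fixed cutoff in $t$ equal to $1$ on $[-\delta_0,\delta_0]$. The product has an integrable Fourier transform in $t$, so it contributes $O(\|F\|_\infty)$ by Parseval's formula.

For the last assertion, note that $u_0=1+O(\delta)$ and that $w$ is decreasing. Also $s^mw(s)^a$ is increasing, so
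$\|F\|_\infty\lesssim\int_0^\delta w(s)^as^m\,ds\le\delta^nw(\delta)^a$.
\end{proof}

Let $J(|x|)$ be the Fourier transform of the uniform probability measure $\sigma$ on $S^{n-1}$, with $J$ extended as an even function. The Bessel asymptotics give
\begin{equation}\label{eqn:bessel}
\begin{gathered}
|J(u)|+|J'(u)|\lesssim(1+|u|)^{-m/2},\\
J(u)=C_nu^{-m/2}\big(\cos(u-m\pi/4)+O(1/u)\big)\qquad(u>0).
\end{gathered}
\end{equation}
Here and below, $C_n$ denotes various positive dimensional constants.

\begin{proposition}\label{prop:window}
Fix a real, even Schwartz function $\chi$ with $\widehat\chi$ supported in $[-1,1]$. For $T/2\le\tau\le T$ and $1/\delta_0\le h\le2T$, let
\[
F(\lambda)=\chi\Big(\frac{\lambda-\tau}h\Big)+\chi\Big(\frac{\lambda+\tau}h\Big).
\]
Then $K_F$ vanishes for $d>1/h$. For $d\le1/h$,
\begin{equation}\label{eqn:near}
K_F=C_nh\tau^m\Big(\widehat\chi(0)J(\tau d)+O\big((h^{-1}+h/T+hd)\,w(d)\big)\Big).
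\end{equation}
In particular, $|K_F|\lesssim hT^mw(d)$. For $1/T\le d\le1/h$,
\begin{equation}\label{eqn:far}
K_F=\frac{C_nh\tau^m}{(\tau d)^{m/2}}\Big(u_0\,\widehat\chi(hd)\cos(\tau d-m\pi/4)+O\big((Td)^{-1/2}\big)\Big).
\end{equation}
\end{proposition}

\begin{proof}
We may take $\delta=1/h$. In polar coordinates,
\[
k(\rho)=C_nh\int_\R\chi(v)\,|\lambda|^mJ(\lambda\rho)\,dv,\qquad\lambda=\tau+hv.
\]
The derivative of $|\lambda|^mJ(\lambda\rho)$ in $\lambda$ is $O(|\lambda|^{m-1}(1+|\lambda|\rho)^{1-m/2})$, and this bound is nondecreasing in $|\lambda|$. Since $|\lambda|\le2T(1+|v|)$, we get
\[
|\lambda|^mJ(\lambda\rho)=\tau^m\Big(J(\tau\rho)+O\big((1+|v|)^{n}(h/T+h\rho)w(\rho)\big)\Big).
\]
Integrating in $v$ and using the last assertion of Proposition~\ref{prop:transfer} proves \eqref{eqn:near}.

For $1/T\le\rho\le1/h$, we also have
\[
|\lambda|^mJ(\lambda\rho)=\frac{C_n\tau^m}{(\tau\rho)^{m/2}}\Big(\cos(\lambda\rho-m\pi/4)+O\Big((1+|v|)^n\Big(\frac hT+\frac1{T\rho}\Big)\Big)\Big).
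\]
This follows from the second line of \eqref{eqn:bessel} when $h|v|\le\tau/2$, and from the first line otherwise. Since $h/T\le1/(T\rho)$, integration gives
\[
k(\rho)=\frac{C_nh\tau^m}{(\tau\rho)^{m/2}}\Big(\widehat\chi(h\rho)\cos(\tau\rho-m\pi/4)+O\Big(\frac1{T\rho}\Big)\Big).
\]
On $[d,1/h]$, the function $s^{1-m/2}\widehat\chi(hs)$ has supremum and total variation $O(d^{-m/2})$. One integration by parts therefore bounds the supremum in \eqref{eqn:transfer} by $O(hT^m(Td)^{-m/2-1})$. Finally, $\|F\|_\infty\lesssim1\le hT^m(Td)^{-(m+1)/2}$. This proves \eqref{eqn:far}.
\end{proof}

Fix such a function $\chi_+\ge0$ with $\chi_+\ge1$ on $[-1,1]$. Let $K_h^+$ be the corresponding kernel with $\tau=T$. If $h\ge\eta$, then $K\le K_h^+$ as operators on $L^2(\mu)$.

\section{Proof of Theorem~\ref{thm:var}}\label{sec:var}

All double integrals in this section are against $\mu\times\mu$. Put $\nu(\rho)=(\mu\times\mu)\{d\le\rho\}$. Partition $M$ into cells of diameter at most $\rho$, each lying within $2\rho$ of boundedly many others. The inequality $2\mu(Q)\mu(Q')\le\mu(Q)^2+\mu(Q')^2$ then gives
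\begin{equation}\label{eqn:doubling}
\nu(2\rho)\lesssim\nu(\rho).
\end{equation}
Consequently, $I=I(\mu)$ changes by a bounded factor if the cutoff $1/\eta$ in its definition is multiplied by a fixed positive constant.

Apply \eqref{eqn:schur} to $K_\eta^+-K$ and $K_\eta^++K$. This gives the upper bound
\[
\iint K^2\le\iint(K_\eta^+)^2\lesssim N^2I.
\]

For the lower bound, we must show that the distances cannot concentrate near the zeros of the Bessel function. Let $\tau=T-\eta/2$. Fix a smooth radial function $\psi\ge0$ supported in the unit ball of $\R^n$, with $\psi(0)=1$ and $\widehat\psi\ge0$. We claim that
\begin{equation}\label{eqn:nozeros}
\iint\psi(\eta d)J(\tau d)^2\gtrsim I
\end{equation}
if $\eta_0$ is large.

The function $J^2$ is the Fourier transform of $\sigma*\sigma$, whose density on $|\xi|<2$ is $C_n|\xi|^{-1}(4-|\xi|^2)^{(n-3)/2}$. Choose a nonzero radial Schwartz function $\beta\ge0$ with $\widehat\beta$ supported in the unit ball, and put $V=\beta*|\cdot|^{-m}$. Then $V(x)\asymp(1+|x|)^{-m}$ and $\widehat V=C_n\widehat\beta/|\xi|$. After multiplying $\beta$ by a small constant, we may assume that $J^2-V$ has a nonnegative Fourier transform. The same is then true of
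\[
k(\rho)=\psi(\eta\rho)\,(J^2-V)(\tau\rho),
\]
and $|k|\lesssim w^2$. Proposition~\ref{prop:transfer} gives
\[
0\le\iint K_F=\iint\psi(\eta d)J(\tau d)^2-\iint\psi(\eta d)V(\tau d)+O(I/\eta).
\]
The integral containing $V$ is comparable to $I$, so \eqref{eqn:nozeros} follows.

Next let $K^\circ$ be the kernel on $M$ associated with $k(\rho)=\psi(\eta\rho)J(\tau\rho)$. Its multiplier is nonnegative, it is supported in $d\le1/\eta$, and
\[
K^\circ=\psi(\eta d)J(\tau d)+O(w(d)/\eta),\qquad\iint(K^\circ)^2\lesssim I.
\]
We pair it with a minorant of $K$. Let $\chi_-(v)=(1-v^2/v_0^2)\chi_+(v)/\sup\chi_+$, with $v_0$ so large that $\int\chi_->0$. Let $K^-$ be the kernel of Proposition~\ref{prop:window} for $\chi_-$, with $h=\eps\eta$ and $\eps\le1/(2v_0)$. On $[0,\infty)$, its multiplier is at most the indicator function of $[T-\eta,T]$. By \eqref{eqn:schur}, \eqref{eqn:near} and \eqref{eqn:nozeros},
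\[
\iint KK^\circ\ge\iint K^-K^\circ\ge\eps\eta\tau^m\Big(c-C\eps-\frac C{\eps\eta}\Big)I.
\]
Fix $\eps$ small, and then take $\eta_0\ge1/(\eps\delta_0)$ large. The right side is then $\gtrsim NI$, and the Cauchy--Schwarz inequality gives $\iint K^2\gtrsim N^2I$. \qed

Taking $\mu$ to be a point mass, we obtain in particular $K(x,x)\asymp N$.

\section{Heavy tubes}\label{sec:tubes}

In Sections~\ref{sec:tubes}--\ref{sec:sieve} we work in the setting of Theorem~\ref{thm:osc}. Balls and neighbourhoods are Euclidean, and constants depend only on $n$ unless indicated. Note that \eqref{eqn:energy} implies $\mu(\Omega)\lesssim1$.

Let $\Sigma=\{|x|=10\}$. A \emph{chord} is a geodesic segment that meets $\{|x|\le5\}$ and has its endpoints on $\Sigma$. Since the metric is nearly Euclidean, the exponential maps are uniformly bi-Lipschitz and chords cross $\Sigma$ transversally. A chord and its endpoints therefore depend in a Lipschitz way on a point and a direction along it, or on two of its points at distance at least $1/8$. Moreover, $d(x,y)$ is close to $|x-y|$ in $C^3$ on the set where $x,y\in\Omega$ and $|x-y|\ge1/8$.

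For distinct $x,y\in\Omega$, let $\Gamma_{xy}$ be the chord through them. We call the pair $(x,y)$ \emph{$(\ell,\eps)$-heavy} if, for some $\theta\ge R^{-\ell}$, the open $\theta$-neighbourhood of $\Gamma_{xy}$ has $\mu$-measure greater than $R^\eps\theta^m$. For given parameters, most pairs may be heavy. However, this cannot happen for many well-separated parameters at once.

\begin{proposition}\label{prop:heavy}
Let $0<\eps_i\le\ell_i\le1$ for $1\le i\le k$, with $\ell_{i+1}=\eps_i/(2m)$ for $i<k$. If $R$ is large in terms of these numbers, then for some $i$ the $(\ell_i,\eps_i)$-heavy pairs have $(\mu\times\mu)$-measure $O(1/k)$.
\end{proposition}

\begin{proof}
For $p\in\Sigma$ and $|y|\le5$, let $\pi_p(y)$ be the other endpoint of the chord from $p$ through $y$. It is Lipschitz in $(p,y)$. On $\Sigma\times\Sigma$, define
\[
\Phi_\rho(p,q)=\rho^{-m}\mu\{y:|\pi_p(y)-q|\le\rho\},\qquad
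\Phi^*_\delta=\sup_{\rho\ge\delta}\Phi_\rho,\qquad\Phi=\Phi^*_{1/R}.
\]

We first show that $\|\Phi\|_2\lesssim1$. If $|\pi_p(x)-\pi_p(y)|\le2/R$, then the chord from $p$ through $x$ passes within $O(1/R)$ of $y$. Its direction at $x$ is thus within $O(1/(R|x-y|))$ of one of the two directions of $\Gamma_{xy}$. This confines $p$ to a set of measure $O((1+R|x-y|)^{-m})$. Expanding the square and integrating first in $q$, we obtain
\[
\iint\Phi_{1/R}^2\,dp\,dq\lesssim R^m\iint\frac{d\mu(x)\,d\mu(y)}{(1+R|x-y|)^m}\le1.
\]
For $\rho\ge1/R$, Fubini's theorem gives
\[
\Phi_\rho(p,q)\lesssim\rho^{-m}\int_{|q'-q|\le2\rho}\Phi_{1/R}(p,q')\,dq'.
\]
The Hardy--Littlewood maximal theorem in the variable $q$ now yields $\|\Phi\|_2\lesssim1$.

Suppose that $(x,y)$ is $(\ell,\eps)$-heavy, with a neighbourhood of width $\theta\ge\delta=R^{-\ell}$. Let $p$ and $q$ lie within $\delta$ of the two respective endpoints of $\Gamma_{xy}$. Such $(p,q)$ form a set of measure $\asymp\delta^{2m}$. Every $z\in\Omega$ in the neighbourhood satisfies $|\pi_p(z)-q|\le C\theta$, so $\Phi_\delta^*(p,q)>cR^\eps$. For $z=x$ and $z=y$ we even have $|\pi_p(z)-q|\le C\delta$. By Fubini's theorem, the heavy pairs have measure
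\[
\lesssim\iint_{\Phi^*_\delta>cR^\eps}\Phi_{C\delta}^2\,dp\,dq
\le\iint\mathbf 1_{\Phi>cR^\eps}\min(\Phi,CR^{m\ell})^2\,dp\,dq.
\]

Sum the last integrand over the $k$ pairs $(\ell_i,\eps_i)$. At a given point, let $i$ be the first index with $\Phi>cR^{\eps_i}$, if there is one. Its term is at most $\Phi^2$. The later terms total at most $kC^2R^{\eps_i}$, which is less than $c^2R^{2\eps_i}<\Phi^2$ for large $R$. The $k$ measures therefore have sum $O(\|\Phi\|_2^2)=O(1)$.
\end{proof}

\section{Choosing a pair of scales}\label{sec:scales}

Let $\mathcal P$ be the set of nondecreasing, $n$-Lipschitz functions $f$ on $[0,1]$ with $f(0)=0$ and $f(u)\ge mu$. It is compact in the uniform norm. Its elements describe how the mass near a point decays with the radius.

\begin{proposition}\label{prop:profile}
Let $1/\eps$ be a positive integer. Outside a set of $\mu$-measure $O_\eps(R^{-\eps})$, one can partition $\Omega$ into $O_\eps(1)$ Borel sets $\Omega_f$, indexed by functions $f\in\mathcal P$, so that
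\begin{equation}\label{eqn:profile}
R^{-f(u)-C\eps}\le\mu(B_{R^{-u}}(x))\le R^{-f(u)+C\eps}\qquad(x\in\Omega_f,\ 0\le u\le1).
\end{equation}
\end{proposition}

\begin{proof}
For $1/R\le\rho'\le\rho\le1$, we have
\[
\int\mu(B_\rho(x))\,d\mu\lesssim\rho^m,\qquad
\int\frac{\mu(B_\rho(x))}{\mu(B_{\rho'}(x))}\,d\mu\lesssim\Big(\frac\rho{\rho'}\Big)^n,\qquad
\int\frac{d\mu}{\mu(B_1(x))}\lesssim1.
\]
The first bound follows from \eqref{eqn:energy}. For the second, tile space by cubes of diameter $\rho'$. Each cube contributes at most the measure of its closed $\rho$-neighbourhood, and these neighbourhoods overlap $O((\rho/\rho')^n)$ times. For the third, each cube of diameter $1$ contributes at most $1$.

Put $f_x(u)=-\log_R\mu(B_{R^{-u}}(x))$. By Markov's inequality, outside a set of measure $O_\eps(R^{-\eps})$ we have
\[
f_x(u)\ge mu-\eps,\qquad f_x(v)-f_x(u)\le n(v-u)+\eps,\qquad f_x(0)\le\eps
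\]
for all multiples $u\le v$ of $\eps$ in $[0,1]$. Since $f_x$ is nondecreasing, the same holds for all $u\le v$ with $C\eps$ in place of $\eps$. The function
$\tilde f_x(v)=\inf_{u\le v}(f_x(u)+n(v-u))$
is then nondecreasing, $n$-Lipschitz, and within $C\eps$ of $f_x$. Hence $\max(\tilde f_x(u)-\tilde f_x(0),mu)$ belongs to $\mathcal P$ and is within $C\eps$ of $f_x$. Fix a finite $\eps$-net in $\mathcal P$, and assign $x$ to the first element of the net within $(C+1)\eps$ of $f_x$.
\end{proof}

For $f,g\in\mathcal P$ and $0<s<t<1$, define
\begin{align*}
\Pi_f(s,t)&=\min_{s\le u\le t}\big(f(u)-f(s)+m(t-u)\big),\\
G(s,t)&=\Pi_f(s,t)+\Pi_g(1-t,1-s)-m(t-s).
\end{align*}
In the next section, we will save a factor of about $R^{-G(s,t)/2}$ by localizing $x$ at scale $R^{-s}$ and $y$ at scale $R^{t-1}$. We therefore need $G$ to be positive on some short interval.

\begin{proposition}\label{prop:gain}
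For every $\ell\in(0,1]$ there is $\gamma=\gamma(\ell)>0$ such that all $f,g\in\mathcal P$ admit $s,t$ with
\[
\gamma\le t-s\le\min\Big(\ell,\frac s2,\frac{1-t}2\Big),\qquad G(s,t)\ge\gamma.
\]
\end{proposition}

\begin{proof}
For fixed $s$ and $t$, the quantity $G$ is continuous in $(f,g)$. By compactness, it is enough to find for each pair $(f,g)$ one interval that obeys the upper bound on $t-s$ and has $G>0$. Suppose that some pair has no such interval.

For almost every $u\in(0,1)$, the derivatives $\alpha=f'(u)$ and $\beta=g'(1-u)$ exist and lie in $[0,n]$. Letting $[s,t]$ shrink to $u$ gives
\[
\min(\alpha,m)+\min(\beta,m)\le m.
\]
Thus either $\alpha+\beta\le m$, or one of $\alpha,\beta$ vanishes. In both cases $\alpha+\beta\le n$. Integrating in $u$, we find
\[
2m\le f(1)+g(1)\le n=m+1.
\]
This is a contradiction if $n\ge3$.

If $n=2$, equality holds throughout. Then $f(1)=g(1)=1$, and $\alpha+\beta=2$ almost everywhere. Consequently
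\[
e(u):=f(u)-u=g(1-u)-(1-u).
\]
The function $e$ is nonnegative, $1$-Lipschitz, and zero at $0$ and $1$. Substitution gives
\[
G(s,t)=(t-s)-\Big(e(s)+e(t)-2\min_{[s,t]}e\Big).
\]
Let $u_*\in(0,1)$ be a point where $e$ attains its maximum, and take $[s,t]=[u_*-\delta,u_*+\delta]$ with $\delta$ small. Suppose that the minimum over this interval occurs at $u\ge u_*$; the other case is symmetric. Then
\[
e(s)-e(u)\le e(u_*)-e(u)\le u-u_*,\qquad e(t)-e(u)\le t-u.
\]
The two right sides add up to $\delta$. Hence $G(s,t)\ge2\delta-\delta>0$, again a contradiction.
\end{proof}

\section{The double large sieve}\label{sec:sieve}

The cancellation comes from an inequality of Bombieri and Iwaniec \cite{BI}. We include a proof of the form we need.

\begin{fact}\label{fact:sieve}
Let $L\ge1$, and let $\alpha,\beta$ be complex measures supported in a fixed ball about the origin of $\R^m$. With $\mathcal C(\alpha)=(|\alpha|\times|\alpha|)\{|u-u'|\le1/L\}$,
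\[
\Big|\iint e^{iLu\cdot v}\,d\alpha(u)\,d\beta(v)\Big|^2\lesssim L^m\,\mathcal C(\alpha)\,\mathcal C(\beta).
\]
\end{fact}

\begin{proof}
Choose an even bump function $\varphi$ supported in $|z|\le1/2$, with $\widehat\varphi\ge1$ on the $1$-neighbourhood of the fixed ball. Put $\varphi_L=L^m\varphi(L\,\cdot)$ and $\beta_1=\beta/\widehat\varphi$. The integral equals $\int(\alpha*\varphi_L)(z)\widehat{\beta_1}(-Lz)\,dz$. Since $\widehat\varphi\ge1$ on the support of $\alpha*\varphi_L$, its modulus is at most
\[
\|\alpha*\varphi_L\|_2\,\|\widehat\varphi\,\widehat{\beta_1}(-L\,\cdot)\|_2
\lesssim L^{-m/2}\|\alpha*\varphi_L\|_2\,\|\beta_1*\varphi_L\|_2.
\]
Expanding the squares gives $\|\alpha*\varphi_L\|_2^2\lesssim L^m\mathcal C(\alpha)$ and $\|\beta_1*\varphi_L\|_2^2\lesssim L^m\mathcal C(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
Fix an integer $k$. Starting from $\ell_1=1$, let $\eps_i\le\gamma(\ell_i)/C_0$ be the reciprocal of an integer, and put $\ell_{i+1}=\eps_i/(2m)$. Here $C_0$ is a large dimensional constant. For large $R$, let $i\le k$ be given by Proposition~\ref{prop:heavy}, and write $\ell,\eps,\gamma$ for $\ell_i,\eps_i,\gamma(\ell_i)$. Apply Proposition~\ref{prop:profile}. The exceptional set contributes $O_\eps(R^{-\eps})$ to the integral.

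Consider one product $\Omega_f\times\Omega_g$. Take $s,t$ from Proposition~\ref{prop:gain} and put $L=R^{t-s}$. Then
\[
R^\gamma\le L\le R^\ell,\qquad R^{-s}\le L^{-2},\qquad R^{t-1}\le L^{-2}.
\]
Cut $\Omega_f$ into nonempty pieces $Q$ using a grid of cubes of diameter $R^{-s}$. Cut $\Omega_g$ into nonempty pieces $Q'$ using cubes of diameter $R^{t-1}$. Choose points $x_Q\in Q$ and $y_{Q'}\in Q'$.

Call the block $Q\times Q'$ \emph{light} if it contains a pair with $|x-y|\ge1/4$ that is not $(\ell,\eps)$-heavy. On any other block, the integrand vanishes except at heavy pairs. All such blocks, for all $f$ and $g$ together, contribute $O(1/k)$.

\emph{Linearizing the phase.} On a light block, let $H=\partial_x\partial_yd(x_Q,y_{Q'})$. Taylor's theorem gives
\begin{multline*}
d(x,y)=d(x,y_{Q'})+d(x_Q,y)-d(x_Q,y_{Q'})+H(x-x_Q,y-y_{Q'})\\
+O\big(R^{-s}R^{t-1}(R^{-s}+R^{t-1})\big).
\end{multline*}
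After multiplication by $R$, the error is $O(1/L)$. We discard it and replace $b$ by $b(x_Q,y_{Q'})$, at a total cost of $O(R^{-\gamma})$. The first three terms of the phase can be absorbed into $F_1$ and $F_2$.

Moving $x$ along $\Gamma_{xy}$ does not change $\partial_yd(x,y)$, and likewise with the variables reversed. Thus $H$ annihilates, in each variable, the tangent line of $\Gamma_{x_Qy_{Q'}}$. Its other $m$ singular values are comparable to $1$, as they are for the Euclidean distance. We may therefore write $H(\xi,\xi')=P\xi\cdot P'\xi'$ with linear maps $P,P':\R^n\to\R^m$ depending on the block. Here $|P\xi|$ is comparable to the distance from $\xi$ to the tangent line at $x_Q$, and similarly for $P'$ at $y_{Q'}$.

In the bounded variables $u=R^sP(x-x_Q)$ and $v=R^{1-t}P'(y-y_{Q'})$, the phase is $Lu\cdot v$. By Fact~\ref{fact:sieve}, the block contributes
\begin{equation}\label{eqn:block}
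O\big((L^m\mathcal C_{QQ'}\mathcal C'_{QQ'})^{1/2}\big),
\end{equation}
where
\begin{align*}
\mathcal C_{QQ'}&=(\mu\times\mu)\{(x,x')\in Q\times Q:|P(x-x')|\le R^{-t}\},\\
\mathcal C'_{QQ'}&=(\mu\times\mu)\{(y,y')\in Q'\times Q':|P'(y-y')|\le R^{s-1}\}.
\end{align*}

\emph{Counting close pairs.} Fix $Q$ and $x,x'\in Q$, and set
\[
\theta=\min(1,R^{-t}/|x-x'|)\ge1/L\ge R^{-\ell}.
\]
Consider those $Q'$ for which $Q\times Q'$ is light and $|P(x-x')|\le R^{-t}$. Each of the chords $\Gamma_{x_Qy_{Q'}}$ makes an angle $O(\theta)$ at $x_Q$ with the line spanned by $x-x'$; this is vacuous if $\theta=1$. They all lie within $O(\theta)$ of any one of them. By lightness, that one lies within $O(L^{-2})$ of the chord through a pair that is not heavy.

It follows that the balls $B_{R^{t-1}}(y_{Q'})$ lie in a set of measure $O(R^\eps\theta^m)$. These balls have bounded overlap, and by \eqref{eqn:profile} each has measure at least $R^{-g(1-t)-C\eps}$. The number of such $Q'$ is therefore $O(R^{g(1-t)+C\eps}\theta^m)$.

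Now integrate in $x'$, splitting the range $R^{-t}\le|x-x'|\le R^{-s}$ dyadically. By \eqref{eqn:profile},
\[
\int_Q\theta^m\,d\mu(x')\lesssim(\log R)\max_{s\le u\le t}R^{-m(t-u)-f(u)+C\eps}
=(\log R)R^{-f(s)-\Pi_f(s,t)+C\eps}.
\]
Integrating in $x$ and summing over $Q$ gives the first of the bounds
\begin{align*}
\sum_{\text{light}}\mathcal C_{QQ'}&\lesssim(\log R)\,R^{g(1-t)-f(s)-\Pi_f(s,t)+C\eps},\\
\sum_{\text{light}}\mathcal C'_{QQ'}&\lesssim(\log R)\,R^{f(s)-g(1-t)-\Pi_g(1-t,1-s)+C\eps}.
\end{align*}
The second follows on exchanging $(f,s,t)$ with $(g,1-t,1-s)$.

\emph{Summing the blocks.} By Cauchy--Schwarz, the sum of \eqref{eqn:block} over the light blocks is
\[
\lesssim(\log R)R^{-G(s,t)/2+C\eps}\le(\log R)R^{-\gamma/4},
\]
provided $C_0\ge4C$. There are $O_\eps(1)$ pairs $(f,g)$, and $(\eps,\gamma)$ belongs to a finite list determined by $k$ and $n$. The whole integral is thus $O(1/k)$ once $R$ is large in terms of $k$ and $n$. Since $k$ is arbitrary, the theorem follows.
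\end{proof}

\section{Completing the proof}\label{sec:complete}

We return to $M$ and prove Theorem~\ref{thm:main}. Clearly (b) implies (a). For $B=B_{1/T}(x)$, \eqref{eqn:doubling} gives $I(\mu|_B)\asymp\mu(B)^2$. Hence (c) and (d) are equivalent by Theorem~\ref{thm:var}.

Suppose that (a) holds. Then $\E[\sin Z]\to0$, so $a_1\to0$ by Proposition~\ref{prop:quad}. If $\mu(B)>0$, let $A_B\le A$ be the matrix associated with $\mu|_B$. Then
\[
\lambda_1\ge\frac{\tr A_B^2}{\tr A_B}\gtrsim\frac{N^2\mu(B)^2}{N\mu(B)}=N\mu(B).
\]
Thus $\mu(B)^2/I(\mu)\lesssim a_1^2$ uniformly in $x$, which proves (d).

Now assume (d), and normalize $\mu$ so that $I(\mu)=1$. By Theorem~\ref{thm:var} and Proposition~\ref{prop:quad}, statement (b) will follow if $\lambda_1/N\to0$. Take a smooth partition of unity $1=\sum_{R=1,2,4,\dots}\zeta_R$ on $[0,\infty)$. Here $\zeta_1$ is supported in $[0,2]$, and for $R\ge2$ we have $\zeta_R=\zeta(\cdot/R)$ with $\zeta$ supported in $[1/2,2]$. Let $S_R$ be the operator on $L^2(\mu)$ with kernel
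\[
S_R(x,y)=N^{-1}K_\eta^+(x,y)\zeta_R(Td).
\]
Only $R\le2T/\eta$ occur. This kernel is $O(R^{-m/2})$ and is supported in $d\le2R/T$. Put $I_R=R^{-m}\nu(2R/T)$. From \eqref{eqn:doubling} we obtain
\begin{equation}\label{eqn:pieces}
\sum_RI_R\lesssim1,\qquad\|S_R\|_{\mathrm{HS}}^2\lesssim I_R,\qquad\mu(B_{2R/T}(x))\le\nu(4R/T)^{1/2}\lesssim R^{m/2}.
\end{equation}

\subsection{A single scale}

We claim that $\omega:=\sup_R\|S_R\|\to0$. By Schur's test and a covering by small balls,
\[
\|S_R\|\lesssim R^n\sup_x\mu(B_{1/T}(x)).
\]
By (d), this tends to $0$ for each fixed $R$. It remains to bound $\|S_R\|$ by a function of $R$ alone that tends to $0$ as $R\to\infty$.

Let $\rho=R/T\le2/\eta_0$. Partition $M$ into cells contained in balls $B_\rho(z)$, such that the balls $B_{3\rho}(z)$ have bounded overlap. Since $S_R$ is supported in $d\le2\rho$, it suffices to bound its norm with $\mu$ restricted to one ball $B_{3\rho}(z)$.

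Use normal coordinates at $z$, and divide all lengths by $\rho$. If $\eta_0$ is large, the new distance $d'=d/\rho$ is as in Theorem~\ref{thm:osc}. Let $\mu'$ be $R^{-m/2}$ times the restricted measure. Then
\[
\iint\frac{d\mu'\,d\mu'}{(R^{-1}+d')^m}\le\iint_{d\le12/\eta}\frac{d\mu\,d\mu}{(1+Td)^m}\lesssim1.
\]
With respect to $\mu'$, the operator has kernel $S=R^{m/2}S_R$. By \eqref{eqn:far},
\[
S=b\cos(Rd'-m\pi/4)+O(R^{-1/2}),\qquad b=C_nu_0\,\widehat{\chi_+}(\eta\rho d')\,\zeta(d')\,(d')^{-m/2}.
\]
Since $\eta\rho\le2$, the amplitude $b$ is uniformly bounded and uniformly Lipschitz. It vanishes for $|x-y|\le1/4$. After dividing $b$ and $\mu'$ by constants, Theorem~\ref{thm:osc} and its complex conjugate give
\[
\Big|\iint S(x,y)F_1(x)F_2(y)\,d\mu'\,d\mu'\Big|\lesssim\big(\kappa(R)+R^{-1/2}\big)\|F_1\|_\infty\|F_2\|_\infty.
\]
Apply this with $F_1=S(\cdot,y')$ and $F_2=S(x',\cdot)$. Multiplying by $S(x',y')$ and integrating in $x',y'$, we get
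\[
\|S\|^4\le\tr S^4\lesssim\kappa(R)+R^{-1/2}.
\]
This proves the claim.

\subsection{The third moment}

The number of scales may be unbounded, so we combine them through a trace. Since $0\le K\le K_\eta^+$ as operators,
\[
(\lambda_1/N)^3\le\sum_{R_1,R_2,R_3}\tr(S_{R_1}S_{R_2}S_{R_3}).
\]
The kernels are real and symmetric, so each summand is symmetric in its three indices. Suppose that $R_1\ge R_2\ge R_3$, and write $R_1=2^jR_3$. By the triangle inequality in $M$, the summand vanishes unless $R_2\ge R_1/8$. In that case,
\[
|\tr(S_{R_1}S_{R_2}S_{R_3})|\le\|S_{R_1}\|_{\mathrm{HS}}\|S_{R_2}\|_{\mathrm{HS}}\|S_{R_3}\|\lesssim\omega I_{R_1}.
\]
We can also take absolute values in the triple integral. By \eqref{eqn:pieces},
\[
|\tr(S_{R_1}S_{R_2}S_{R_3})|\lesssim R_1^{-m}R_3^{-m/2}\,\nu(2R_3/T)\sup_x\mu(B_{2R_1/T}(x))\lesssim2^{-jm/2}I_{R_3}.
\]
For fixed $j$ and $R_3$ there are at most four values of $R_2$. Summing either bound over $R_2$ and $R_3$, we conclude that
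\[
(\lambda_1/N)^3\lesssim\sum_{j\ge0}\min(\omega,2^{-jm/2})\lesssim\omega^{1/2}\to0.
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{The corollaries}

For $E$ as in Corollary~\ref{cor:sets}, every $x\in E$ satisfies $\vol(E\cap B_{1/T}(x))\asymp T^{-n}$. Hence $T^{-n}\vol(E)\lesssim I\le\vol(E)^2$, and (d) is equivalent to $T^n\vol(E)\to\infty$. For counting measure on $P$, the numerator in (d) is comparable to $1$, and $\#P\le I\le(\#P)^2$. This proves Corollary~\ref{cor:sets}.

For coefficients as in Corollary~\ref{cor:iid}, a standardized quadratic form with symmetric matrix $A$ converges to $N(0,1)$ whenever $\|A\|/\|A\|_{\mathrm{HS}}\to0$; see \cite{BGK}. We have just shown that (d) implies this condition. \qed

\section{The case of a ball}\label{sec:ball}

We now prove Theorem~\ref{thm:ball}. Put
\[
\bar\eta=\max(\eta,\eta_0),\qquad h=\max(\bar\eta,2/r)\le2T,\qquad\Lambda=\bar\eta/h=\min(1,r\bar\eta/2).
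\]
Then $D\asymp r^nhT^m$. We have $K(x,x)\asymp\bar\eta T^m$ on $B$, by Theorem~\ref{thm:var} and the hypothesis on short windows. We claim that
\begin{equation}\label{eqn:three}
\tr A\lesssim\Lambda D,\qquad\lambda_1\lesssim\Lambda,\qquad\tr A^2\gtrsim\Lambda^2D.
\end{equation}
The first bound follows by integrating $K(x,x)$ over $B$.

The second is a form of Sogge's localized $L^2$ estimate \cite{S2}, and can be read off from Fact~\ref{fact:hadamard}. Orthonormality gives $\lambda_1\le1$, so it suffices to show that $K_{\bar\eta}^+$ has norm $O(r\bar\eta)$ on $L^2(B)$. In its representation \eqref{eqn:wave}, we have $|\widehat F|\lesssim\bar\eta$ and $|t|\le\delta_0$. Split the integral smoothly into parts with $|t|\le8r$ and $|t|\ge4r$. The first part has norm $O(r\bar\eta)$, because $\|\cos(t\sqrt{-\Delta})\|\le1$. In the second part, any $x,y\in B$ satisfy $d\le|t|/2$, so the wave kernel is $O(|t|^{-n})$ by homogeneity. This part therefore has kernel $O(\bar\eta r^{1-n})$ on $B\times B$, and norm $O(r\bar\eta)$.

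For the third bound, let $x\in B_{r/2}(z)$. The function $K_h^+(x,\cdot)$ is supported in $B$, and its multiplier is at least $1$ on the window. By orthonormality,
\[
K(x,x)\le\int_BK_h^+(x,y)K(x,y)\,dy.
\]
Proposition~\ref{prop:window} gives
\[
\int K_h^+(x,y)^2\,dy\lesssim h^2T^{2m}\int_0^{1/h}(T\rho)^{-m}\rho^m\,d\rho=hT^m.
\]
By Cauchy--Schwarz, $\int_BK(x,y)^2\,dy\gtrsim\bar\eta^2T^m/h$. Integrating over $x\in B_{r/2}(z)$ completes the proof of \eqref{eqn:three}.

Since $\tr A^p\le\lambda_1^{p-1}\tr A$ and $(\tr A^2)^2\le\tr A\,\tr A^3$, it follows that
\[
\tr A^2\asymp\Lambda^2D,\qquad\tr A^3\asymp\Lambda^3D.
\]
This determines the order of the third moment, which was left open in \cite{dCIL}. In the notation of Section~\ref{sec:quad}, we have $a_1\lesssim D^{-1/2}$ and $\sum a_j^3\asymp D^{-1/2}$. Theorem~\ref{thm:ball} now follows from Proposition~\ref{prop:quad}. \qed

\section{Tail bounds}\label{sec:tail}

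By \eqref{eqn:mgf}, we have $e^{s^2/2}\le\E[e^{sZ}]\le e^{s^2}$ for $0\le s\le1/(4a_1)$. For a ball, this range contains $[0,8y]$ whenever $y\le cD^{1/2}$. Markov's inequality with $s=y/2$ gives $\prob(Z\ge y)\le e^{-y^2/4}$. With $s=4y$, the Paley--Zygmund inequality gives
\[
\prob\Big(e^{sZ}\ge\tfrac12\E[e^{sZ}]\Big)\ge\frac{\E[e^{sZ}]^2}{4\,\E[e^{2sZ}]}\ge\tfrac14e^{-3s^2}=\tfrac14e^{-48y^2}.
\]
On this event, $Z\ge s/2-(\log2)/s\ge y$. This proves Theorem~\ref{thm:tail}. \qed

\section{Conclusion and outlook}

The proof of Theorem~\ref{thm:main} also applies to Berry's field on $\R^n$, whose covariance is $J(|x-y|)$. One takes $T=N=1$, drops the cutoff from $I(\mu)$, and uses $J$ for both $K$ and $K_\eta^+$. The variance estimate then follows directly from the positive definiteness of $J^2-V$, and \eqref{eqn:bessel} replaces \eqref{eqn:far}. The assumption $n\ge2$ cannot be removed. On a circle with a fixed window, $\int_M\phi^2$ satisfies (c) but is a chi-squared variable with boundedly many degrees of freedom.

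Two questions remain. First, the compactness argument in Section~\ref{sec:scales} gives no explicit rate for general measures. It would be interesting to find the best bound for the distance to the Gaussian in terms of the ratio in (d). Second, for windows shorter than $\eta_0$ we have treated only balls. We do not know whether (a) and (c) remain equivalent for arbitrary measures in that range, where the long-time behaviour of the geodesic flow enters.

\begin{thebibliography}{99}

\bibitem{B} M. V. Berry, \emph{Regular and irregular semiclassical wavefunctions}, J. Phys. A \textbf{10} (1977), 2083--2091.

\bibitem{BGK} R. J. Bhansali, L. Giraitis, and P. S. Kokoszka, \emph{Convergence of quadratic forms with nonvanishing diagonal}, Statist. Probab. Lett. \textbf{77} (2007), 726--734.

\bibitem{BI} E. Bombieri and H. Iwaniec, \emph{On the order of $\zeta(\frac12+it)$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{13} (1986), 449--472.

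\bibitem{CH} Y. Canzani and B. Hanin, \emph{Scaling limit for the kernel of the spectral projector and remainder estimates in the pointwise Weyl law}, Anal. PDE \textbf{8} (2015), 1707--1731.

\bibitem{CFLQX} G. Cheng, X. Fang, M. Li, H. Qu, and C. Xiao, \emph{A quantitative form of the planar Falconer distance theorem}, arXiv:2610.22222.

\bibitem{dCI} M. de Courcy-Ireland, \emph{Shrinking scale equidistribution for monochromatic random waves on compact manifolds}, arXiv:1902.05271.

\bibitem{dCIL} M. de Courcy-Ireland and M. Lemm, \emph{A central limit theorem for integrals of random waves}, arXiv:1903.06558.

\bibitem{DNPR} G. Dierickx, I. Nourdin, G. Peccati, and M. Rossi, \emph{Small scale CLTs for the nodal length of monochromatic waves}, arXiv:2005.06577.

\bibitem{DZ} X. Du and R. Zhang, \emph{Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions}, Ann. of Math. (2) \textbf{189} (2019), 837--861.

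\bibitem{DJ} S. Dyatlov and L. Jin, \emph{Dolgopyat's method and the fractal uncertainty principle}, Anal. PDE \textbf{11} (2018), 1457--1485.

\bibitem{GPS} L. Gass, G. Peccati, and M. Stecconi, \emph{Scars in random waves and the FGF $1/2$ universality class}, arXiv:2606.07842.

\bibitem{G} F. Grotto, \emph{The missing central limit theorems for local functionals of Berry's random wave model}, arXiv:2606.06489.

\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou, and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. \textbf{219} (2020), 779--830.

\bibitem{HT} X. Han and M. Tacy, \emph{Equidistribution of random waves on small balls}, arXiv:1611.05983.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{K} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika \textbf{15} (1968), 153--155.

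\bibitem{KS} T. Keleti and P. Shmerkin, \emph{New bounds on the dimensions of planar distance sets}, Geom. Funct. Anal. \textbf{29} (2019), 1886--1948.

\bibitem{MN} L. Maini and I. Nourdin, \emph{Spectral central limit theorem for additive functionals of isotropic and stationary Gaussian fields}, arXiv:2206.14458.

\bibitem{NP} I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge University Press, 2012.

\bibitem{O} T. Orponen, \emph{On the dimension and smoothness of radial projections}, Anal. PDE \textbf{12} (2019), 1273--1294.

\bibitem{S1} C. D. Sogge, \emph{Hangzhou Lectures on Eigenfunctions of the Laplacian}, Princeton University Press, 2014.

\bibitem{S2} C. D. Sogge, \emph{Localized $L^p$-estimates of eigenfunctions: a note on an article of Hezari and Rivi\`ere}, Adv. Math. \textbf{289} (2016), 384--396.

\bibitem{ST} M. Stecconi and A. P. Todino, \emph{Statistics on Yau's conjecture: Variance asymptotics}, arXiv:2607.09946.

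\bibitem{W} T. Wolff, \emph{Decay of circular means of Fourier transforms of measures}, Internat. Math. Res. Notices (1999), no. 10, 547--567.

\end{thebibliography}

\end{document}
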